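\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem*{cconj}{Chern Conjecture}
\newtheorem*{spp}{The Second Pinching Problem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the second pinching theorem]{A short proof of the second pinching theorem for minimal hypersurfaces and its application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a compact minimal hypersurface in $\mathbb{S}^{n+1}$
with $0\le |A|^2-n\le\frac n{12}$ is a Clifford torus. This contains the theorem of
Xu and Xu, whose constant is $\frac n{22}$, and that of Lei, Xu and Xu, whose
constant is $\frac n{18}$. The proof is the same in every dimension and needs no
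numerical computation. It also shows that a complete self-shrinker with polynomial
volume growth in $\mathbb{R}^{n+1}$ and $0\le|A|^2-1\le\frac1{12}$ is a round
sphere or a cylinder.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A minimal hypersurface of the unit sphere $\mathbb{S}^{n+1}$ with second
fundamental form $A$ has scalar curvature $n(n-1)-|A|^2$. Chern \cite{Chern,CDK}
asked which constant values this curvature can take.

\begin{cconj}
For each $n$, the constants that occur as the scalar curvature of a compact minimal
hypersurface in $\mathbb{S}^{n+1}$ form a discrete set.
\end{cconj}

The first gap is due to Simons \cite{S}, Lawson \cite{L} and
Chern--do Carmo--Kobayashi \cite{CDK}. A compact minimal hypersurface with
$|A|^2\le n$ is either a great sphere or a Clifford torus
$\mathbb{S}^{k}(\sqrt{k/n})\times\mathbb{S}^{n-k}(\sqrt{(n-k)/n})$, $1\le k\le n-1$,
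and on the latter $|A|^2\equiv n$. The next gap is expected to reach $2n$, even
when $|A|^2$ is allowed to vary.

\begin{spp}
Does $n\le|A|^2\le2n$ on a compact minimal hypersurface in $\mathbb{S}^{n+1}$ force
$|A|^2\equiv n$ or $|A|^2\equiv2n$?
\end{spp}

For constant $|A|^2$, Peng and Terng \cite{PT1} found a gap of length
$\frac1{12n}$. It was widened in \cite{YC,SY,Chen,CLWY}, and Li, Xu, Xu and Zhao
\cite{LXXZ} recently reached $\frac35n$ for $n\ge4$. For variable $|A|^2$, a gap was
obtained by Peng and Terng \cite{PT2} for $n\le5$, by Wei and Xu \cite{WX} for
$n=6,7$, and by Zhang \cite{Z} for $n=8$. Ding and Xin \cite{DX1} treated all
dimensions, with the constant $\frac n{23}$ for $n\ge6$. In 2016, H.~W. Xu and
Z.~Y. Xu \cite{XX} proved the following.

\begin{known}\label{thmA}
A compact minimal hypersurface in $\mathbb{S}^{n+1}$ with
$0\le|A|^2-n\le\frac n{22}$ is a Clifford torus.
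\end{known}

Their proof starts from a pointwise estimate of Ding and Xin that involves a cube
root, and then bounds $\int|\nabla A|^3$ with several free parameters. The signs of
the resulting coefficients are settled numerically, through polynomials of degrees
seven and five, and the dimensions $n\le5$ are handled separately. With a new
pointwise estimate and the multiple-parameter method, Lei, Xu and Xu \cite{LXX1}
reached $\frac n{18}$, which is the best constant we know of (see the account in
\cite{LXXZ}).

In this paper we prove Theorem \ref{thmA} by a shorter argument, which also gives a
larger interval.

\begin{thm}\label{mthm1}
Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$, $n\ge2$. If
$0\le|A|^2-n\le\frac n{12}$, then $|A|^2\equiv n$ and $M$ is a Clifford torus.
\end{thm}

Here is the idea. Write $S=|A|^2$, and let $Q$ be the component of $A^2$ orthogonal
to $A$ and to the metric. In the Laplacian of $|Q|^2$, the troublesome term is a
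negative multiple of $|Q|^2|\nabla A|^2$. When $S$ is constant this term is small,
because $|\nabla A|^2=S(S-n)$. When $S$ varies, we integrate $\Delta|Q|^2$ against
a decreasing affine function $w$ of $S$. By Green's formula and Simons' identity,
$\Delta w$ supplies a term $|Q|^2|\nabla A|^2$ of the opposite sign. This one step
replaces both the cube-root estimate and the bound for $\int|\nabla A|^3$. The proof
ends with the positivity of $\frac1{36}+t-4t^2$ on $[0,\frac1{12}]$.

Several ingredients are borrowed. Lemma \ref{lemPT} is due to Peng and Terng
\cite{PT1,PT2}, and we reprove it. The use of $|Q|^2$ and of the Laplacians of
$\tr A^4$ and $(\tr A^3)^2$ comes from the theory for constant $S$, developed by
Yang and Cheng \cite{YC} and by Cheng and Wei \cite{CW}. So does the first
inequality of Lemma \ref{lemB}. For constant $S$, Chen \cite{Chen} has a formula for
$\Delta|Q|^2$, and the first two Cauchy--Schwarz estimates in the proof of Lemma
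\ref{lemQ} have close counterparts in \cite{CW} and \cite[Lemmas 3.3, 3.4]{Chen}.
What we add is the weight $w$ and the inequality of Lemma \ref{lemQ} for
variable $S$.

The method applies equally to self-shrinkers of the mean curvature flow. These are
the hypersurfaces $X:M\to\mathbb{R}^{n+1}$ whose mean curvature $H$ and unit normal
$\xi$ satisfy
\begin{equation}\label{shr}
H=-\langle X,\xi\rangle .
\end{equation}
Extending work of Le and Sesum \cite{LS}, Cao and Li \cite{CL} showed that a
complete self-shrinker with polynomial volume growth and $|A|^2\le1$ is a hyperplane
or one of the products $\mathbb{S}^k(\sqrt k)\times\mathbb{R}^{n-k}$, $1\le k\le n$.
The pinching $0\le|A|^2-1\le\delta$ was shown to force $|A|^2\equiv1$ for
$\delta=0.022$ in \cite{DX2}, for $\delta=\frac1{21}$ in \cite{XX}, and for
$\delta=\frac1{18}$ in \cite{LXX2}. For properly embedded self-shrinkers, Li and
Zhao \cite{LZ} obtained rigidity whenever $|A|^2<\frac32$. Our second theorem does
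not require embeddedness.

\begin{thm}\label{mthm2}
Let $M$ be a complete self-shrinker with polynomial volume growth in
$\mathbb{R}^{n+1}$. If $0\le|A|^2-1\le\frac1{12}$, then $|A|^2\equiv1$ and $M$ is a
round sphere or a cylinder.
\end{thm}

\section{Minimal hypersurfaces in the unit sphere}\label{sec2}

Let $M$ be a compact connected minimal hypersurface immersed in $\mathbb{S}^{n+1}$,
with metric $g$. After passing to a double cover, we may assume that it has a unit
normal field. Indices run from $1$ to $n$, and the volume element is omitted from
integrals. We write $h_{ij}$, $h_{ijk}$, $h_{ijkl}$ for the components of $A$,
$\nabla A$, $\nabla^2A$ in an orthonormal frame. By the Codazzi equation, $h_{ijk}$
is totally symmetric. The Gauss equation and the Ricci identity read
\begin{gather*}
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+h_{ik}h_{jl}-h_{il}h_{jk},\\
h_{ijkl}-h_{ijlk}=\sum_m(h_{mj}R_{mikl}+h_{im}R_{mjkl}).
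\end{gather*}
At any given point we take the frame so that $h_{ij}=\lambda_i\delta_{ij}$. Put
$S=|A|^2$, $f_k=\tr A^k$, and
\[
B_1=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad
B_2=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
C=\sum_{i,j,k}\lambda_ih_{ijk}^2 .
\]
Simons' equation $\Delta A=(n-S)A$ and the product rule give
\begin{gather}
\tfrac12\Delta S=(n-S)S+|\nabla A|^2,\label{simons}\\
\tfrac13\Delta f_3=(n-S)f_3+2C,\qquad
\tfrac14\Delta f_4=(n-S)f_4+2B_1+B_2.\label{f34}
\end{gather}
The Ricci identity gives
$t_{ij}:=h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j)$. Set
\begin{equation}\label{G}
G=\sum_{i,j}t_{ij}^2=2(Sf_4-f_3^2-2S^2+nS).
\end{equation}

\begin{lemma}[Peng--Terng]\label{lemPT}
We have
\begin{align}
\int_M(B_1-2B_2)&=\int_M\Big(\frac12G+|\nabla A|^2-\frac14|\nabla S|^2\Big),\label{PT}\\
\int_MG&\ge\int_M\Big(\frac43(2n-S)|\nabla A|^2-|\nabla S|^2\Big).\label{lower}
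\end{align}
\end{lemma}

\begin{proof}
Since $\dv A=0$ and $\dv A^2=\frac12\nabla S$, the vector field
$V=\frac13A\nabla f_3-\frac12A^2\nabla S$ satisfies
\begin{equation}\label{divV}
\dv V=\sum_{i,j}\lambda_i^2\lambda_jt_{ij}-(B_1-2B_2)-\frac14|\nabla S|^2 .
\end{equation}
The sum equals $Sf_4-f_3^2-S^2=\frac12G+S(S-n)$. Integrating and using
\eqref{simons}, we get \eqref{PT}.

Next, commuting derivatives twice gives, with summation over $l$ and $m$,
\begin{align*}
\Delta h_{ijk}={}&(\Delta h_{ij})_k+h_{ijm}R_{mlkl}
+2(h_{mjl}R_{mikl}+h_{iml}R_{mjkl})\\
&+(h_{mj}R_{mikl,l}+h_{im}R_{mjkl,l}).
\end{align*}
Contracted with $h_{ijk}$, the four terms on the right become, in order,
\begin{gather*}
(n-S)|\nabla A|^2-\tfrac12|\nabla S|^2,\qquad (n-1)|\nabla A|^2-B_1,\\
4|\nabla A|^2+4B_2-|\nabla S|^2,\qquad 2B_2-2B_1 .
\end{gather*}
Hence
\[
\tfrac12\Delta|\nabla A|^2=|\nabla^2A|^2+(2n+3-S)|\nabla A|^2-3(B_1-2B_2)-\tfrac32|\nabla S|^2 .
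\]
Integrate this identity and insert \eqref{PT}. Then \eqref{lower} follows from
\begin{equation}\label{hess}
|\nabla^2A|^2\ge\frac32\sum_{i\ne j}(h_{iijj}^2+h_{jjii}^2)\ge\frac34G.\qedhere
\end{equation}
\end{proof}

We shall play \eqref{lower} against an upper bound for $\int_MG$. This requires two
pointwise lemmas.

\begin{lemma}\label{lemB}
$B_1-B_2\le\frac23S|\nabla A|^2$ and $5B_1-2B_2\le3S|\nabla A|^2$.
\end{lemma}

\begin{proof}
Put $p=\lambda_i^2+\lambda_j^2+\lambda_k^2$ and $s=\lambda_i+\lambda_j+\lambda_k$.
By the symmetry of $h_{ijk}$,
\[
6(B_1-B_2)=\sum_{i,j,k}(3p-s^2)h_{ijk}^2,\qquad
3(5B_1-2B_2)=\sum_{i,j,k}(6p-s^2)h_{ijk}^2 .
\]
So it is enough to show that $3p-s^2\le4S$ and $6p-s^2\le9S$. If $i,j,k$ are
distinct, then $p\le S$. If $i=j\ne k$, the two expressions equal
$2(\lambda_i-\lambda_k)^2$ and $9(\lambda_i^2+\lambda_k^2)-(\lambda_i+2\lambda_k)^2$.
If $i=j=k$, they equal $0$ and $9\lambda_i^2$. The bounds hold in each case.
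\end{proof}

From now on assume $S>0$, and set
\[
y=\frac{f_3}S,\qquad Q=A^2-yA-\frac Sng .
\]
Then $y^2\le S$, $\langle Q,A\rangle=0$ and $|Q|^2=f_4-f_3^2/S-S^2/n$. By \eqref{G},
\begin{equation}\label{GQ}
G=2S|Q|^2+\frac{2S}n(S-n)^2\ge2S|Q|^2 .
\end{equation}

\begin{lemma}\label{lemQ}
We have
\begin{align*}
\Delta|Q|^2\ge{}&2(B_1-4B_2)-4(S-n)|Q|^2-\frac6S|Q|^2|\nabla A|^2-\frac{11}4|\nabla S|^2\\
&-\frac{4S}n|\nabla A|^2-\frac2n|\nabla S|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let
\[
E=\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k-y)^2h_{ijk}^2=3B_1+6B_2-6yC+y^2|\nabla A|^2 .
\]
Since $\Delta(f_3^2/S)=2y\Delta f_3-y^2\Delta S+2S|\nabla y|^2$, formulas
\eqref{simons} and \eqref{f34} yield
\begin{align*}
\Delta|Q|^2={}&2(B_1-4B_2)-4(S-n)|Q|^2+2\big(E-S|\nabla y|^2\big)\\
&-\frac{4S}n|\nabla A|^2-\frac2n|\nabla S|^2 .
\end{align*}
It remains to prove that
\begin{equation}\label{grad}
S|\nabla y|^2\le E+\frac3S|Q|^2|\nabla A|^2+\frac{11}8|\nabla S|^2 .
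\end{equation}

Fix $k$. Let $q_i=\lambda_i^2-y\lambda_i-S/n$ be the eigenvalues of $Q$, and put
$z_i=2\lambda_i+\lambda_k-y$ and $\alpha=\lambda_k^2/S$. We have
$S\nabla_ky=\sum_i(3\lambda_i^2-2y\lambda_i)h_{iik}$, while $\sum_ih_{iik}=0$ and
$\sum_i\lambda_ih_{iik}=\frac12\nabla_kS$. Therefore
\begin{equation}\label{split}
S\nabla_ky=\frac34\sum_i\lambda_iz_ih_{iik}+\frac32\sum_iq_ih_{iik}
+\frac18(y-3\lambda_k)\nabla_kS .
\end{equation}
Let $m_i$ be the number of orderings of $(i,i,k)$, so that $m_k=1$ and $m_i=3$ for
$i\ne k$. The sums
\[
N_k=\sum_im_ih_{iik}^2,\qquad E_k=\sum_im_iz_i^2h_{iik}^2
\]
then satisfy $\sum_kN_k\le|\nabla A|^2$ and $\sum_kE_k\le E$. Because
$\sum_iq_i\lambda_i=0$, we have
\[
q_k^2=\Big(\sum_iq_i\big(\delta_{ik}-\lambda_k\lambda_i/S\big)\Big)^2\le(1-\alpha)|Q|^2 .
\]
Hence
\[
\sum_i\frac{\lambda_i^2}{m_i}=\frac{1+2\alpha}3S,\qquad
\sum_i\frac{q_i^2}{m_i}=\frac{|Q|^2+2q_k^2}3\le\frac{3-2\alpha}3|Q|^2 .
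\]
Also $(y-3\lambda_k)^2\le(1+3\sqrt\alpha)^2S\le\frac{11}2(1+2\alpha)S$. By the
Cauchy--Schwarz inequality, the squares of the three terms on the right of
\eqref{split}, divided by $S$, are at most
\[
\frac{3(1+2\alpha)}{16}\cdot E_k,\qquad
\frac{3-2\alpha}4\cdot\frac3S|Q|^2N_k,\qquad
\frac{1+2\alpha}{16}\cdot\frac{11}8(\nabla_kS)^2 .
\]
The three leading factors are positive and add up to $1$. One more application of
the Cauchy--Schwarz inequality gives
\[
S(\nabla_ky)^2\le E_k+\frac3S|Q|^2N_k+\frac{11}8(\nabla_kS)^2 .
\]
Summing over $k$ proves \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1}]
Define two functions on $M$ by
\[
t=\frac Sn-1\in\Big[0,\frac1{12}\Big],\qquad w=\frac23-2t\in\Big[\frac12,\frac23\Big].
\]
By \eqref{simons} and $S\ge n$,
\begin{equation}\label{gradS}
\int_M|\nabla S|^2=n\int_M\Big(\frac1{12}-t\Big)\Delta S
\le2n\int_M\Big(\frac1{12}-t\Big)|\nabla A|^2 .
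\end{equation}

Again by \eqref{simons}, $\Delta w=4tS-\frac4n|\nabla A|^2$. Green's formula
$\int_Mw\,\Delta|Q|^2=\int_M|Q|^2\Delta w$ and Lemma \ref{lemQ} now give
\begin{equation}\label{green}
\begin{aligned}
\int_M2w(B_1-4B_2)\le{}&\int_M\Big[\Big(\frac{6w}S-\frac4n\Big)|Q|^2|\nabla A|^2+4t(nw+S)|Q|^2\Big]\\
&+\int_M\frac{11w}4|\nabla S|^2
+\int_M\Big[\frac{4wS}n|\nabla A|^2+\frac{2w}n|\nabla S|^2\Big].
\end{aligned}
\end{equation}
The first term on the right is nonpositive, since $w\le\frac23$ and $S\ge n$. For the
second, $4t(1+w)=4t(\frac53-2t)$ increases to $\frac12$ on $[0,\frac1{12}]$, so
\eqref{GQ} gives
\[
4t(nw+S)|Q|^2\le4t(1+w)S|Q|^2\le\tfrac14G .
\]
Finally, $wS/n=(\frac23-2t)(1+t)\le\frac23$. Together with \eqref{gradS}, this bounds
the last integral by $(\frac83+\frac29)\int_M|\nabla A|^2\le3\int_M|\nabla A|^2$. Thus
\begin{equation}\label{key}
\int_M2w(B_1-4B_2)\le\int_M\Big(\frac14G+3|\nabla A|^2+\frac{11}6|\nabla S|^2\Big).
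\end{equation}

On the other hand, Lemma \ref{lemB} gives
\begin{equation}\label{comb}
\begin{aligned}
3(B_1-2B_2)-2w(B_1-4B_2)&=\frac{1-12t}3(5B_1-2B_2)+24t(B_1-B_2)\\
&\le(1+4t)S|\nabla A|^2 .
\end{aligned}
\end{equation}
Integrate \eqref{comb}, add \eqref{key}, and use \eqref{PT}. The terms
$3|\nabla A|^2$ cancel, and we obtain
\begin{equation}\label{upper}
\frac54\int_MG\le\int_M\Big((1+4t)S|\nabla A|^2+\frac{31}{12}|\nabla S|^2\Big).
\end{equation}
Comparing this with \eqref{lower} and then using \eqref{gradS}, we find
\[
\int_M\Big[\frac53(1-t)-(1+t)(1+4t)\Big]|\nabla A|^2
\le\frac{23}{6n}\int_M|\nabla S|^2
\le\frac{23}3\int_M\Big(\frac1{12}-t\Big)|\nabla A|^2 ,
\]
that is,
\begin{equation}\label{final}
\int_M\Big(\frac1{36}+t-4t^2\Big)|\nabla A|^2\le0 .
\end{equation}
The coefficient is at least $\frac1{36}$, so $\nabla A\equiv0$. Then \eqref{simons}
gives $S\equiv n$, and $M$ is a Clifford torus by \cite{CDK,L}.
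\end{proof}

\section{Self-shrinkers in the Euclidean space}\label{sec3}

Let $X:M\to\mathbb{R}^{n+1}$ be a complete connected solution of \eqref{shr} with
polynomial volume growth, again taken to be two-sided. We keep the notation $S$,
$f_k$, $B_1$, $B_2$, $C$, $y$, $t_{ij}$ and $G=\sum t_{ij}^2$. As in \cite{CM}, let
$\rho=e^{-|X|^2/2}$ and $\mathcal{L}u=\rho^{-1}\dv(\rho\nabla u)$. We use the standard
identities (see \cite{CM,DX2}, where the normalization differs by a scaling)
\begin{gather}
\dv(\rho A)=0,\qquad \mathcal{L}A=(1-S)A,\label{LA}\\
\tfrac12\mathcal{L}|\nabla A|^2=|\nabla^2A|^2+(2-S)|\nabla A|^2-3(B_1-2B_2)-\tfrac32|\nabla S|^2 .\label{LdA}
\end{gather}
By \eqref{LA}, formulas \eqref{simons} and \eqref{f34} hold with $\mathcal{L}$ in
place of $\Delta$ and $1$ in place of $n$. Where $S>0$, we now set $Q=A^2-yA$. Then
$\langle Q,A\rangle=0$ and $|Q|^2=f_4-f_3^2/S$. Since
$t_{ij}=\lambda_i\lambda_j(\lambda_i-\lambda_j)$, we have
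\[
G=2(Sf_4-f_3^2)=2S|Q|^2,\qquad \sum_{i,j}\lambda_i^2\lambda_jt_{ij}=\tfrac12G .
\]

\begin{proof}[Proof of Theorem \ref{mthm2}]
We first justify integration by parts. Polynomial volume growth gives
$\int_M\rho<\infty$. Let $\zeta$ be a compactly supported cutoff function with
$0\le\zeta\le1$ and $|\nabla\zeta|\le1$. Multiply the identity
$\frac12\mathcal{L}S=(1-S)S+|\nabla A|^2$ by $\zeta^2\rho$ and integrate. As $S$ is
bounded, Young's inequality bounds $\int_M\zeta^2|\nabla A|^2\rho$ independently of
$\zeta$. Hence $\int_M|\nabla A|^2\rho<\infty$. The same argument applied to
\eqref{LdA} gives $\int_M|\nabla^2A|^2\rho<\infty$. Since $1\le S\le\frac{13}{12}$,
every vector field $Y$ to which we apply the divergence theorem satisfies
\[
|Y|+\rho^{-1}|\dv(\rho Y)|\le c\,(1+|\nabla A|^2+|\nabla^2A|^2)
\]
for some constant $c$. Taking cutoffs that tend to $1$ and whose gradients tend
uniformly to $0$, we get $\int_M\dv(\rho Y)=0$.

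By \eqref{LA}, formula \eqref{divV} holds with $\rho^{-1}\dv(\rho V)$ on the left.
Therefore
\begin{equation}\label{PTs}
\int_M(B_1-2B_2)\rho=\int_M\Big(\frac12G-\frac14|\nabla S|^2\Big)\rho .
\end{equation}
Together with \eqref{LdA} and \eqref{hess}, this gives
\begin{equation}\label{lowers}
\int_MG\rho\ge\int_M\Big(\frac43(2-S)|\nabla A|^2-|\nabla S|^2\Big)\rho .
\end{equation}

Lemma \ref{lemB} uses only the symmetry of $h_{ijk}$, so it remains valid. With
$q_i=\lambda_i^2-y\lambda_i$, the identity \eqref{split} holds without any condition
on $\sum_ih_{iik}$, so \eqref{grad} remains valid too. As $|Q|^2$ no longer contains
the term $-S^2/n$, the proof of Lemma \ref{lemQ} gives
\[
\mathcal{L}|Q|^2\ge2(B_1-4B_2)-4(S-1)|Q|^2-\frac6S|Q|^2|\nabla A|^2-\frac{11}4|\nabla S|^2 .
\]
Put $t=S-1$ and $w=\frac23-2t$. Then \eqref{gradS} and \eqref{green} hold for the
measure $\rho\,dM$, with $1$ in place of $n$ and without the last integral in
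\eqref{green}. Consequently
\[
\int_M2w(B_1-4B_2)\rho\le\int_M\Big(\frac14G+\frac{11}6|\nabla S|^2\Big)\rho .
\]
By \eqref{comb} and \eqref{PTs}, inequality \eqref{upper} holds for the measure
$\rho\,dM$. Comparing it with \eqref{lowers} as before, we arrive at
\[
\int_M\Big(\frac1{36}+t-4t^2\Big)|\nabla A|^2\rho\le0 .
\]
Thus $\nabla A\equiv0$, and so $S\equiv1$. By the theorem of Cao and Li quoted in
Section \ref{sec1}, $M$ is $\mathbb{S}^k(\sqrt k)\times\mathbb{R}^{n-k}$ for some
$1\le k\le n$.
\end{proof}

Xu and Xu \cite{XX} suggested approaching the Second Pinching Problem through the
intervals $[n,n+\frac nk]$ with decreasing integers $k$. Theorem \ref{mthm1} settles
$k=12$. Our proof uses integration, whereas the gap in \cite{LXXZ} for constant
$|A|^2$ needs only completeness. This suggests the following question.

\begin{prob}
Does Theorem \ref{mthm1} hold for complete minimal hypersurfaces, and does Theorem
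\ref{mthm2} hold without the assumption on volume growth?
\end{prob}

\end{document}
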